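\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathscr M}
\newcommand{\T}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Random recursive laminations of the ball\\ via fragmentation of causal diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperplanes spanned by $d$ uniform points of the unit sphere of $\R^d$ are thrown one after another, and each is kept only if, inside the ball, it meets none of those kept before. For $d=2$ this gives the recursive triangulation of Curien and Le Gall. We determine the scaling limit in every dimension $d\ge3$. After $n$ throws, the dual tree rescaled by $n^{-\beta}$ converges almost surely to a nontrivial compact $\R$-tree, where $\beta$ is the positive root of $(1+\beta)\prod_{j=1}^{d-1}(1+d\beta/2j)=2$. Unlike in the plane, the limiting lamination has positive volume. The exponent comes from the Lorentz invariance of a fragmentation of Minkowski space. We also treat isotropic hyperplanes: in the disk the number of chords kept grows like $n^{\sqrt2-1}$, whereas in dimension at least four the lamination stays locally finite.
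\end{abstract}

\section{Introduction}

The purpose of this work is to analyze the recursive construction of random laminations in arbitrary dimension. Let $d\ge2$, let $\B$ be the closed unit ball of $\R^d$ and let $\Sp$ be its boundary. A \emph{plate} is a set of the form
\[
\{z\in\B: z\cdot u=\cos r\},\qquad u\in\Sp,\quad 0<r<\pi .
\]
Let $X_1,X_2,\ldots$ be independent random plates with the same law. We start from $L_1=X_1$, and we put $L_{n+1}=L_n\cup X_{n+1}$ if $X_{n+1}$ does not meet $L_n$, and $L_{n+1}=L_n$ otherwise. The closure of $\bigcup_nL_n$ is denoted by $L_\infty$. In the Klein model, it is a random lamination of hyperbolic $d$-space by totally geodesic hyperplanes.

The law of the plates depends on a parameter $a\ge0$: the vector $u$ is uniform over $\Sp$, and $r$ is independent of $u$ with density proportional to $(\sin r)^a$. By a formula of Miles (see \cite{GKT}, Theorem 2.7), the hyperplane spanned by $d$ independent uniform points of $\Sp$ corresponds to
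\[
a=d(d-2).
\]
We call this case the \emph{standard model}. Choosing the $d$ points in $\B$ gives $a=d^2$. The value $a=1$ gives \emph{isotropic} hyperplanes, whose distance to the origin is uniform.

The standard model in dimension two was introduced by Curien and Le Gall \cite{CLG}, as a recursive counterpart of Aldous's Brownian triangulation \cite{Ald}. They proved that the number of chords separating two points of the circle grows like $n^{(\sqrt{17}-3)/4}$, and that $L_\infty$ has Hausdorff dimension $(\sqrt{17}-1)/2$. Their conjecture that the dual trees converge was proved by Broutin and Sulzbach \cite{BS}. Both papers rest on the fact that contracting a chord turns each of its two sides into a new disk. Nothing of the kind is available when $d\ge3$. The trace of a face on $\Sp$ is then a sphere with round holes, and its future depends on the position of every hole. We know of no earlier result on this model in dimension three or more.

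Nevertheless, the growth exponent can be computed exactly. Let $\beta=\beta_d$ be the positive root of
\begin{equation}\label{beta}
\Pi_d(\beta)=2,\qquad\text{where}\quad \Pi_d(z)=(1+z)\prod_{j=1}^{d-1}\Bigl(1+\frac{dz}{2j}\Bigr).
\end{equation}
For instance,
\[
\beta_2=\sqrt2-1,\qquad \beta_3\approx0.2420,\qquad
\beta_4=\frac12\sqrt{\frac{1+\sqrt{97}}2}-1\approx0.1645 .
\]
For $x,y\in\B$, let $H_n(x,y)$ be the number of plates of $L_n$ that meet the segment $[xy]$. The \emph{faces} of $L_n$ are the connected components of $\B\setminus L_n$. They are the vertices of the \emph{dual tree} $\T_n$, which has one edge for each plate and is equipped with its graph distance $\mathrm d_n$.

\begin{theo}\label{main}
Consider the standard model in dimension $d\ge3$, or more generally assume that $d\ge2$ and
\begin{equation}\label{hyp}
(a+2)\beta>1 .
\end{equation}

\textup{(i)} There is a random continuous pseudo-distance $\M$ on $\B$ such that
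\[
\sup_{x,y\in\B}\bigl|n^{-\beta}H_n(x,y)-\M(x,y)\bigr|\xrightarrow[n\to\infty]{a.s.}0 .
\]
For all $x\neq y$, we have $\Prob[\M(x,y)>0]>0$.

\textup{(ii)} Almost surely, the quotient $\T_\infty=\B/\{\M=0\}$ is a compact $\R$-tree which is not reduced to a point, and $(\T_n,n^{-\beta}\mathrm d_n)$ converges to $(\T_\infty,\M)$ for the Gromov--Hausdorff distance.
\end{theo}

Let us explain where $\beta$ comes from. A plate cuts a cap out of $\Sp$, and stereographic projection maps this cap to a ball of $\R^{d-1}$. When balls are described by their radius and center, inclusion becomes the causal order of Minkowski space. The plates that separate two neighboring plates thus form a causal diamond. Keeping one of them replaces this diamond by two smaller ones, and Lorentz invariance shows that the volumes of the diamonds form a dissipative fragmentation. Its Malthusian exponent is $\beta$.

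This description breaks down when a small plate falls between two neighbors without separating them. Such events affect the limit, and we have no description of the faces they create. The main step of the proof is to show that, simultaneously along all paths of $\T_n$, at most $n^{1/(a+2)+o(1)}$ plates fall into these faces. Under (\ref{hyp}), they only start new fragmentations, whose contributions are summable. For the standard model, (\ref{hyp}) holds in every dimension except $d=2$.

The limiting set also differs from its planar analogue.

\begin{theo}\label{volume}
If $d\ge3$ and $a\ge d(d-2)$, then $L_\infty$ has positive Lebesgue measure almost surely.
\end{theo}

For the standard model in dimension three, the proof comes down to the inequality $\log2>83/120$, which holds with little to spare.

Our last two results show how strongly the process depends on the law of the hyperplanes. Write $N(L_n)$ for the number of plates of $L_n$.

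\begin{theo}\label{count}
If $(a+d)\beta>d-1$, then $n^{-\beta}N(L_n)$ converges almost surely to a finite positive limit. In particular, for isotropic chords of the disk, this holds for $n^{-(\sqrt2-1)}N(L_n)$.
\end{theo}

The theorem also covers hyperplanes spanned by uniform points of the ball in dimensions three and four.

\begin{theo}\label{freeze}
If $a<d-2$, then the number of plates ever kept that meet a given compact subset of the open ball has finite expectation. This applies to isotropic hyperplanes whenever $d\ge4$.
\end{theo}

The exponent $\sqrt2-1$ was found by Tarjus and Viot \cite{TV}, who related the random sequential adsorption of needles to a fragmentation of rectangles (see also \cite{KB}). That fragmentation is the case $d=2$ of ours. The representation of spheres by points of Minkowski space is classical. Random chains in a causal diamond have been studied in \cite{Mey,BB}, and the integer moments of the volume in Lemma \ref{mink} are equivalent to Meyer's formula for the mean number of chains. Greedy chains for the product order appear in \cite{Gne}. The idea of counting separating plates through a dissipative fragmentation is taken from \cite{CLG}.

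Section \ref{s2} describes the geometry of the model and divides the plates into regular and irregular ones. Regular plates are studied in Section \ref{s3} by means of fragmentation theory, and irregular plates are counted in Section \ref{s4}. Theorems \ref{main} and \ref{count} are proved in Section \ref{s5}, Theorem \ref{volume} in Section \ref{s6} and Theorem \ref{freeze} in Section \ref{s7}. Section \ref{s8} lists what remains open.

\section{Random laminations of the ball}\label{s2}

Throughout the paper we set
\[
b=a+2 .
\]
The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d$, $a$ and on the order of the moments under consideration. We write $f\asymp g$ if $cf\le g\le Cf$.

\subsection{Caps and gaps}

The \emph{cap} with center $u\in\Sp$ and radius $r\in\,]0,\pi[$ is $K(u,r)=\{z\in\Sp:z\cdot u>\cos r\}$. Each plate has two caps, namely $K(u,r)$ and $K(-u,\pi-r)$. We write $\mu$ for the law of a plate, and also for twice the law of $(u,r)$, viewed as a measure on caps. In this way, a set of plates, each given with one of its caps, has the same measure in both senses. If $\dist$ is the geodesic distance on $\Sp$, then
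\begin{equation}\label{order}
K(u,r)\subset K(u',r')\quad\Longleftrightarrow\quad \dist(u,u')\le r'-r .
\end{equation}

A \emph{gap} $G$ is a pair of caps $K_0=K(u_0,r_0)$ and $K_1=K(u_1,r_1)$ with $\overline{K_0}\subset K_1$. The two corresponding plates are its \emph{walls}, and the part of $\B$ strictly between them is its \emph{region}. Its \emph{width} is $w=r_1-r_0$, and its \emph{diamond} is
\[
D(G)=\{K: K_0\subset K\subset K_1\}.
\]
A cap contained in $K_1\setminus K_0$ is called a \emph{hole}. A plate contained in the region either separates the walls, in which case it has a cap in $D(G)$, or has a cap that is a hole. If $K(u,r)$ is a hole, then $r_0+r\le\dist(u,u_0)\le (r_1-r)+w$. Hence
\begin{equation}\label{holeradius}
\text{every hole has radius at most }w .
\end{equation}

The numbers $2^{-j}\pi$ and $\pi-2^{-j}\pi$, for $j\ge1$, are called \emph{dyadic points}, and they cut $]0,\pi[$ into \emph{cells}. A gap is \emph{narrow} if $[r_0,r_1]$ contains no dyadic point. Passing to the complementary caps if necessary, we always orient a narrow gap so that $R<r_0<r_1<2R\le\pi/2$ for a dyadic point $R=R(G)$. Its \emph{relative width} is $\delta(G)=w/R$. The set $K_1\setminus K_0$ has area at most $CR^{d-2}w$, so that (\ref{holeradius}) gives
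\begin{equation}\label{holerate}
\mu(\text{holes of }G)\le CR^{a+d}\delta(G)^{b}.
\end{equation}
The volume of the region is
\begin{equation}\label{regionvol}
c\int_{r_0}^{r_1}(\sin r)^d\,dr\asymp R^{d+1}\delta(G).
\end{equation}

\subsection{Minkowski charts}

We write the points of $\R^d$ as $p=(\rho,x)\in\R\times\R^{d-1}$, and we put $(\rho,x)\preceq(\rho',x')$ if $|x'-x|\le\rho'-\rho$. This says that the ball with center $x$ and radius $\rho$ is contained in the ball with center $x'$ and radius $\rho'$. A \emph{causal diamond} is an order interval $[p,p']$ with nonempty interior, and its \emph{height} is $\rho'-\rho$. Lebesgue measure is denoted by $|\cdot|$.

\begin{lemma}\label{chart}
For every narrow gap $G$, there is an order isomorphism from $D(G)$ onto a causal diamond, called the chart of $G$, under which $\mu$ has a density $R^{a+d}g$ with $g\asymp1$. Moreover, if $G'$ is a gap whose caps belong to $D(G)$, then the image $D'$ of $D(G')$ has height between $\delta(G')/2$ and $\delta(G')$, and
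\[
\max_{D'}g\le\bigl(1+C_0\,\delta(G')\bigr)\min_{D'}g ,
\]
where $C_0$ only depends on $d$ and $a$.
\end{lemma}

\begin{proof}
Use the stereographic projection from $-u_1$, dilated by $1/R$. Let $K(u,r)\in D(G)$, and write $u=(\cos\varphi)u_1+(\sin\varphi)\theta$, where $\theta$ is a unit vector orthogonal to $u_1$. The image of this cap is the ball with radius $\rho$ and center $x=|x|\theta$ given by
\[
\rho\pm|x|=\frac1R\tan\frac{r\pm\varphi}2 .
\]
The projection preserves inclusion, so we obtain an order isomorphism onto a causal diamond. With $\Omega=R(\cos r+\cos\varphi)$, we have $|x|=\Omega^{-1}\sin\varphi$ and $d\rho\,d|x|=\Omega^{-2}dr\,d\varphi$. Thus $d\rho\,dx=\Omega^{-d}dr\,du$, and
\[
g=c\,(R^{-1}\sin r)^a(\cos r+\cos\varphi)^d .
\]
By (\ref{order}), $\varphi\le\pi/4$, and the two quantities $r\pm\varphi$ belong to $[0,\pi/2]$ and are nondecreasing under inclusion. From the inner to the outer cap of $G'$, their increments add up to $2R\delta(G')$. The derivative of $s\mapsto\tan(s/2)$ lies in $[1/2,1]$ on $[0,\pi/2]$, which gives the bounds on the height. Both $r$ and $\varphi$ vary by at most $R\delta(G')$ over $D'$, which gives the last assertion.
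\end{proof}

\subsection{Regular plates and roots}

From now on, plates are thrown at the times of a Poisson process with rate one. We write $L(t)$, $\T(t)$ and $H(t;x,y)$ for the objects present at time $t$. By the law of large numbers, it is enough to prove our theorems in this setting. Each plate also carries an independent \emph{mark} $U$, uniform over $[0,1]$, which has no influence on the lamination. Let $(\mathcal F_t)$ be the filtration of the marked process. The plates adjacent to a face are called its walls.

A face with exactly two walls is the region of a gap, and we call it \emph{good} if this gap is narrow. We now classify the plates that are kept, and at the same time we give a chart to every good face. A plate with mark $U$ is \emph{regular} if it falls into a good face $G$, has a cap $K\in D(G)$, and satisfies
\[
U\le \frac{\min_{D(G)}g}{g(K)}
\]
in the chart carried by $G$. It then creates two good faces, which inherit this chart. All other plates that are kept are \emph{irregular}. A good face created by an irregular plate is called a \emph{root}, and it receives its own chart from Lemma \ref{chart}. The \emph{family} of a root is the set of plates obtained from it by successive regular splittings. Each regular plate belongs to exactly one family, and each irregular plate creates at most two roots.

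For $0<\eta\le1/2$, a root is an \emph{$\eta$-seed} if $\delta\le\eta$ and $\dist(u_0,u_1)\le w/2$. Its diamond $D$ contains all caps with $\dist(u,u_0)\le w/8$ and $w/8\le r-r_0\le w/4$. Therefore, in its chart,
\begin{equation}\label{seed}
|D|\ge c\,\delta^d .
\end{equation}

\begin{lemma}\label{zeroone}
Let $A\in\mathcal F_\infty$. Suppose that, for some $\eta$, the conditional probability of $A$ at the birth of any $\eta$-seed is at least $1/2$. Then $\Prob[A]=1$.
\end{lemma}

\begin{proof}
If $L(t)\neq\varnothing$, the tree $\T(t)$ has at least two leaves. Their traces on $\Sp$ are disjoint caps, so one of them, say $K(u,r)$, has radius $r\le\pi/2$. Let $R$ be the dyadic point of $]r/8,r/4]$. The plates contained in this leaf have measure at most $CR^{a+d}$. Hence, with conditional probability at least $c(\eta)>0$, the next two plates thrown into it have caps $K(u_0,r_0)$ and $K(u_1,r_1)$ such that
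\[
\dist(u,u_0)\le\tfrac R4,\quad R<r_0<\tfrac{5R}4,\quad \dist(u_0,u_1)\le\tfrac{\eta R}4,\quad \tfrac{\eta R}2\le r_1-r_0\le\eta R .
\]
Both are kept. The second one falls into a face that is not good, since $r_0<2R<r$, and so it creates an $\eta$-seed. Thus $\Prob[A\mid\mathcal F_t]\ge c(\eta)/2$ on $\{L(t)\ne\varnothing\}$, and L\'evy's zero--one law applies.
\end{proof}

\section{Random fragmentations of a causal diamond}\label{s3}

\subsection{Splitting at a uniform point}

Set $Q(\rho,x)=\rho^2-|x|^2$ and $\ell_\pm(\rho,x)=\rho\pm x_1$. By Lorentz invariance and scaling, the volume of $[0,p]$ is a constant multiple of $Q(p)^{d/2}$.

\begin{lemma}\label{mink}
Let $X$ be uniform over a causal diamond $[0,p]$, and let $\ell$ be $\ell_+$ or $\ell_-$. Then
\[
\Bigl(\frac{\ell(X)}{\ell(p)},\frac{|[0,X]|}{|[0,p]|}\Bigr)\overset{(d)}{=}\bigl(B,(BB')^{d/2}\bigr),
\]
where $B$ and $B'$ are independent, with laws $\mathrm{Beta}(d/2,d/2)$ and $\mathrm{Beta}(1,d/2)$. The joint law of the fractions of the volume occupied by $[0,X]$ and $[X,p]$ does not depend on $p$.
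\end{lemma}

\begin{proof}
A Lorentz transformation and a dilation reduce both assertions to the case where $p=(1,0)$ and $\ell$ is a multiple of $\ell_+$. Use the coordinates $s=\ell_+$, $s'=\ell_-$ and $y=(x_2,\ldots,x_{d-1})$. The interior of the diamond is given by
\[
0<s<1,\qquad \frac{|y|^2}{s}<s'<1-\frac{|y|^2}{1-s}.
\]
Put $y=\sqrt{s(1-s)}\,\zeta$ and $q=s'-|y|^2/s$. The second condition becomes $0<q<1-|\zeta|^2$, and the Jacobian is $(s(1-s))^{(d-2)/2}$. Hence $s$ and $q$ are independent, with densities proportional to $(s(1-s))^{(d-2)/2}$ and $(1-q)^{(d-2)/2}$. Finally, $Q=ss'-|y|^2=sq$.
\end{proof}

For $\sigma\ge0$ and $z>-2/d$, we set
\[
\psi(\sigma,z)=2\,\E\bigl[B^\sigma(BB')^{dz/2}\bigr]<\infty .
\]
This function is strictly decreasing in each variable, and $\psi(1,0)=1$. With $s=dz/2$, the moments of the beta laws give
\[
\psi(0,z)=2\,\frac{\Gamma(d/2+s)\Gamma(d)}{\Gamma(d/2)\Gamma(d+s)}\,\frac{\Gamma(1+s)\Gamma(1+d/2)}{\Gamma(1+d/2+s)}=\frac2{\Pi_d(z)} ,
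\]
so that $\psi(0,\beta)=1$.

\begin{lemma}\label{numbers}
We have $\beta<1/d$. If $d\ge3$, the standard model satisfies \textup{(\ref{hyp})}.
\end{lemma}

\begin{proof}
The value $\Pi_d(1/d)$ equals $9/4$ for $d=2$ and $5/2$ for $d=3$, and it exceeds $\frac32\cdot\frac54\cdot\frac76>2$ for $d\ge4$. Next, $\sum_{j<d}1/j\le d/2$, so that $\log\Pi_d(z)\le(1+d^2/4)z$. In the standard model, $b=d^2-2d+2$ and
\[
\tfrac{13}{20}\,b-(1+d^2/4)=(d-3)(4d-1)/10\ge0 .
\]
Hence $\log\Pi_d(1/b)\le13/20<\log2$.
\end{proof}

Let $\mathbb T=\bigcup_{m\ge0}\{0,1\}^m$. We write $|v|$ for the generation of $v\in\mathbb T$, and $u\le v$ if $u$ is $v$ or an ancestor of $v$. The \emph{uniform splitting} of a causal diamond $D$ is the collection $(D_v)_{v\in\mathbb T}$ defined as follows: $D_\varnothing=D$, and if $D_v=[p,p']$, then $D_{v0}=[p,X_v]$ and $D_{v1}=[X_v,p']$, where $X_v$ is chosen uniformly in $D_v$, conditionally independently for different $v$.

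Suppose that $D$ is the diamond of a narrow gap with relative width $\delta$, seen in its chart. Then $D_v$ is the diamond of a narrow gap, whose relative width we call $\delta_v$. The height of $[p,p']$ is the average of the two positive numbers $\ell_\pm(p'-p)$. Lemmas \ref{chart} and \ref{mink}, together with the symmetry $X\mapsto p-X$, therefore give
\begin{equation}\label{many}
\E\Bigl[\sum_{|v|=m}\delta_v^\sigma|D_v|^z\Bigr]\le C\,\delta^\sigma|D|^z\,\psi(\sigma,z)^m .
\end{equation}
Taking $(\sigma,z)=(2,0)$, we see that $\max_{|v|=m}\delta_v\to0$ almost surely.

\subsection{The number of fragments}

Set $V_v=|D_v|/|D|$, let $(e_v)$ be independent exponential variables with mean one, and put
\[
Z(t)=\#\Bigl\{v\in\mathbb T:\sum_{u\le v}e_u/V_u\le t\Bigr\}.
\]
By Lemma \ref{mink}, $Z(t)+1$ is the number of fragments at time $t$ in a binary fragmentation with self-similarity index $1$ and Malthusian exponent $\beta$, whose law does not depend on $D$. The variables $V_0,V_1$ have a density and a finite moment of some negative order. We use the following consequences of fragmentation theory \cite{Ber,BG,Liu}, which are collected in \cite{CLG}, Theorem 3.2 and its proof.
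\begin{itemize}
\item The martingale $M_m=\sum_{|v|=m}V_v^\beta$ is uniformly integrable. Its limit $M_\infty$ is almost surely positive and has finite moments of all orders.
\item There is a constant $\kappa>0$ such that $\E[Z(t)]\sim\kappa t^\beta$ as $t\to\infty$.
\end{itemize}
We need an almost sure version of the second statement, together with a maximal inequality.

\begin{proposition}\label{frag}
Almost surely, $t^{-\beta}Z(t)\to W:=\kappa M_\infty$. The variable $\sup_{t\ge0}(1+t)^{-\beta}Z(t)$ has finite moments of all orders, and $\sup_{t>0}t^{-\beta}Z(t)$ is integrable.
\end{proposition}

\begin{proof}
Let $Z_v$ be the copy of $Z$ constructed from the subtree rooted at $v$. We first show that $z_q(t):=\E[Z(t)^q]\le C(1+t)^{q\beta}$ for every integer $q\ge1$. These moments are finite, because $Z+1$ is dominated by a Yule process. The bound holds for $q=1$. If it holds for all orders less than $q$, the inequality $Z(t)\le1+Z_0(V_0t)+Z_1(V_1t)$ yields
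\[
z_q(t)\le2\,\E[z_q(V_0t)]+C(1+t)^{q\beta}.
\]
Let $S=\sup_{1\le t\le T}t^{-q\beta}z_q(t)$. For $t\le T$ we have $z_q(V_0t)\le z_q(1)+S(V_0t)^{q\beta}$, and so $S\le\psi(0,q\beta)S+C$. Since $\psi(0,q\beta)<1$, this bounds $S$ independently of $T$.

Now fix $\theta>1$ and $q\ge2$. For $k\ge1$, put $t_k=\theta^k$, $m=\lfloor\sqrt k\rfloor$ and
\[
S_k=\sum_{|v|=m}Z_v(V_vt_k),\qquad \bar S_k=\sum_{|v|=m}z_1(V_vt_k).
\]
If $\tau_m$ is the time by which all fragments of generation $m$ have appeared, then
\begin{equation}\label{sandwich}
Z(t_k)-2^m\le S_k\le Z(t_k+\tau_m).
\end{equation}
Conditionally on $(V_v)_{|v|=m}$, the variable $S_k-\bar S_k$ is a sum of independent centered terms. The Marcinkiewicz--Zygmund and Minkowski inequalities give
\[
\|S_k-\bar S_k\|_q\le C\Bigl\|\Bigl(\sum_{|v|=m}(1+V_vt_k)^{2\beta}\Bigr)^{1/2}\Bigr\|_q
\le C\bigl(2^{m/2}+t_k^\beta\,\psi(0,q\beta)^{m/2q}\bigr).
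\]
For the last bound we used $\sum V_v^{2\beta}\le M_m\max V_v^\beta$, the Cauchy--Schwarz inequality and $\E[\max V_v^{q\beta}]\le\psi(0,q\beta)^m$. Hence $\sum_kt_k^{-\beta}|S_k-\bar S_k|$ belongs to $\mathbb L^q$. Since $\bar S_k\le C(2^m+t_k^\beta M_m)$, the second assertion follows from (\ref{sandwich}), Doob's inequality and the monotonicity of $Z$.

Because $\psi(0,-1/d)<\infty$, the Borel--Cantelli lemma shows that $\min_{|v|=m}V_v\ge e^{-Cm}$ and $\tau_m\le e^{Cm}$ for all large $m$. Thus $t_k\min_{|v|=m}V_v\to\infty$ and $\tau_m=o(t_k)$. It follows that $t_k^{-\beta}\bar S_k\to\kappa M_\infty$, and the same holds for $S_k$. We get the first assertion from (\ref{sandwich}) by letting $\theta\downarrow1$.

Finally, $\sup_{t\le1}t^{-\beta}Z(t)\le\sum_{k\ge0}2^{(k+1)\beta}Z(2^{-k})$. This is integrable, since $z_1(t)\le e^t-1$ and $\beta<1$.
\end{proof}

\subsection{The family of a root}\label{family}

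Let $G$ be a root, with diamond $D$ and relative width $\delta$. In this subsection we argue conditionally on the past at the birth of $G$.

Consider a good face with diamond $D'\subset D$ and relative width $\delta'$ that carries the chart of $G$. Until it receives a plate, regular plates fall into it at rate $R^{a+d}|D'|\min_{D'}g$, at a uniform point of $D'$. By Lemma \ref{chart} and (\ref{holerate}), other plates fall into it at a rate which is at most $CR^{a+d}(\delta'|D'|+\delta'^{\,b})$. Disjoint faces receive independent Poisson processes of plates.

The law of the family can therefore be described as follows. Take the uniform splitting $(D_v)$ of $D$, and let $\lambda_v$ and $\lambda'_v$ be the two rates above for $D'=D_v$. Let $e_v,e_v'$ be independent exponential variables, and say that $v$ is \emph{spoiled} if $e'_v/\lambda'_v<e_v/\lambda_v$. The family consists of the plates $X_v$ such that no $u\le v$ is spoiled, and $X_v$ is thrown $\sum_{u\le v}e_u/\lambda_u$ units of time after the birth of $G$. Given the diamonds, $v$ is spoiled with a probability $p_v$ that only depends on $D_v$. Since $\min(1,y)\le y^\alpha$ for $0\le\alpha\le1$, we have
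\begin{equation}\label{spoil}
p_v\le C\bigl(\delta_v+(\delta_v^{\,b}/|D_v|)^\alpha\bigr)\qquad\text{for every }\alpha\in[0,1].
\end{equation}

Let $Z_G(t)$ be the number of plates of the family thrown before time $t$, and let $Z_G(t;x,y)$ count those among them that meet $[xy]$.

\begin{proposition}\label{fam}
Assume \textup{(\ref{hyp})}.

\textup{(i)} We have $Z_G(t)\le Y_G\,(1+t\mu(D))^\beta$ for all $t$, where each moment of $Y_G$ is bounded by a constant that does not depend on $G$.

\textup{(ii)} Almost surely, $t^{-\beta}Z_G(t)$ has a finite limit $\xi_G$, and $t^{-\beta}Z_G(t;x,y)$ converges uniformly in $x,y\in\B$.

\textup{(iii)} There is $\eta_0>0$ such that $\Prob[\xi_G>0]\ge1/2$ whenever $G$ is an $\eta_0$-seed.
\end{proposition}

\begin{proof}
We first ignore spoiling. Let $Z_v^*(t)$ be the number of $u\ge v$ such that $\sum_{v\le u'\le u}e_{u'}/\lambda_{u'}\le t$. By Lemma \ref{chart},
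\begin{equation}\label{star}
Z_v(\lambda_vt)\le Z_v^*(t)\le Z_v\bigl((1+C_0\delta_v)\lambda_vt\bigr).
\end{equation}
As $Z_G\le Z^*_\varnothing$ and $\lambda_\varnothing\le\mu(D)$, assertion (i) follows from Proposition \ref{frag}.

Let $W_u=\lim t^{-\beta}Z_u(t)$. Decompose the subtree of $v$ at generation $m$ and apply (\ref{star}) to each piece. Finite time shifts do not affect the asymptotics, so the lower and upper limits of $t^{-\beta}Z_v^*(t)$ lie between
\[
\sum_{u\ge v,\,|u|=m}\lambda_u^\beta W_u\qquad\text{and}\qquad\Bigl(1+C_0\max_{|u|=m}\delta_u\Bigr)\sum_{u\ge v,\,|u|=m}\lambda_u^\beta W_u .
\]
Letting $m\to\infty$, we see that $t^{-\beta}Z_v^*(t)$ has a limit $\xi_v^*$, and $\lambda_v^\beta W_v\le\xi_v^*\le C\lambda_v^\beta W_v$.

To take spoiling into account, set
\[
\Lambda=\sum_{u\ \mathrm{spoiled}}\ \sup_{t>0}t^{-\beta}Z_u^*(t).
\]
Given the diamonds, the event that $u$ is spoiled only depends on $(e_u,e'_u)$ and is increasing in $e_u$. The process $Z_u^*$ is nonincreasing in $e_u$ and does not involve $e'_u$. This event and the supremum are thus negatively correlated. We now use Proposition \ref{frag}, then (\ref{spoil}) with $\alpha=\beta$, and then (\ref{many}):
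\begin{align}
\E[\Lambda]\le C\,\E\Bigl[\sum_up_u\lambda_u^\beta\Bigr]
&\le CR^{(a+d)\beta}\,\E\Bigl[\sum_u\bigl(\delta_u|D_u|^\beta+\delta_u^{b\beta}\bigr)\Bigr]\notag\\
&\le C\lambda_\varnothing^\beta\bigl(\delta+(\delta^b/|D|)^\beta\bigr).\label{loss}
\end{align}
The series converge because $\psi(1,\beta)<1$ and, by (\ref{hyp}), $\psi(b\beta,0)<1$.

Suppose that no strict ancestor of $v$ is spoiled. The number of members of the family in the subtree of $v$ is then a delayed version of $Z_v^*$, minus the sum of delayed versions of $Z_u^*$ over the minimal spoiled $u\ge v$. Since $\Lambda<\infty$, dominated convergence shows that this number, divided by $t^\beta$, has a limit, which is at most $\xi_v^*$. If a strict ancestor of $v$ is spoiled, the number is zero. Taking $v=\varnothing$ gives the existence of $\xi_G$, and also
\begin{equation}\label{lower}
\xi_G\ge\lambda_\varnothing^\beta W-\Lambda .
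\end{equation}

The plates $X_v$ are totally ordered by inclusion of their caps, and those meeting a given segment form an interval for this order. Such an interval consists of some complete subtrees rooted at generation $m$, of parts of at most two other such subtrees, and of fewer than $2^m$ further plates. Hence
\[
\limsup_{t,t'\to\infty}\ \sup_{x,y}\bigl|t^{-\beta}Z_G(t;x,y)-t'^{-\beta}Z_G(t';x,y)\bigr|\le2\max_{|v|=m}\xi_v^* .
\]
The right-hand side tends to $0$ almost surely, since $\E[\sum_{|v|=m}(\xi_v^*)^2]\le C\psi(0,2\beta)^m$. This proves (ii).

By Lemma \ref{numbers}, (\ref{hyp}) implies $b>d$. For an $\eta$-seed, (\ref{seed}) and (\ref{loss}) give $\E[\Lambda]\le C\lambda_\varnothing^\beta(\eta+\eta^{(b-d)\beta})$. The variable $W$ is positive and its law does not depend on $G$, so (iii) follows from (\ref{lower}) and Markov's inequality.
\end{proof}

\section{Estimates for the irregular plates}\label{s4}

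The results of this section hold for every $a\ge0$. They use no information about the shape of the faces.

\subsection{Plates separating two points}

Fix distinct $x,y\in\Sp$. We represent each plate that separates $x$ from $y$ by its cap containing $x$. The caps of this kind that are kept are nested. At time $t$, their radii cut $]0,\pi[$ into \emph{intervals}, which correspond, in order, to the vertices of the path from $x$ to $y$ in $\T(t)$. Each new separating plate $X$ that is kept splits one interval $I(X)$ in two. The intervals thus have a binary genealogy, starting from $]0,\pi[$ at generation $0$. If $I(X)$ is contained in a cell, we let $\delta(X)$ be the ratio of their lengths, and otherwise we put $\delta(X)=0$.

\begin{lemma}\label{depth}
For all $t\ge2$, the following holds with probability at least $1-t^{-4d}$.

\textup{(i)} All intervals present at time $t$ have generation at most $C\log t$.

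\textup{(ii)} Among the separating plates $X$ kept before time $t$ whose radius lies in $[t^{-2},\pi-t^{-2}]$, at most $C(\log t)^2$ have a mark larger than $1-C_0\delta(X)$.
\end{lemma}

\begin{proof}
For an interval $I$, let $A(I)$ be the set of separating plates with radius in $I$ that miss the lamination at the birth of $I$. Put $V(I)=\mu(A(I))$. When $I$ is split, the new plate is distributed according to $\mu$ conditioned on the subset of $A(I)$ that is still available. The radius has no atom under $\mu$, so the proportion $\chi$ of this subset having a smaller radius than the new plate is uniform over $[0,1]$. The two children of $I$ satisfy $V(I_0)\le\chi V(I)$ and $V(I_1)\le(1-\chi)V(I)$. The sum of $V(I)^2$ over generation $m$ therefore has expectation at most $(2/3)^m$.

If $I$ and one of its children are both split before time $t$, then two plates of $A(I)$ are thrown within time $t$ of the birth of $I$. This has conditional probability at most $t^2V(I)^2$. Hence generation $m+2$ is reached before time $t$ with probability at most $t^2(2/3)^m$, which gives (i).

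On the event in (i), each point of $]0,\pi[$ belongs to at most $C\log t$ of the intervals $I(X)$. Only $C\log t$ cells meet $[t^{-2},\pi-t^{-2}]$, so the sum of $\delta(X)$ over the plates considered in (ii) is at most $C(\log t)^2$. The marks are independent of the plates and of their times, and (ii) follows from Chernoff's bound.
\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{irr}
Almost surely, the following holds for all large $t$ of the form $2^j$.

\textup{(i)} A path of $\T(t)$ with $k$ interior vertices of degree at least three contains at most $C(k+\log t)\log t$ irregular plates.

\textup{(ii)} For every path, $k\le Ct^{1/b}$. Moreover, $\T(t)$ has at most $Ct^{(d-1)/(a+d)}$ leaves.

\textup{(iii)} Each point of $\B$ belongs to the regions of at most $C(\log t)^2$ roots born before time $t$.

\textup{(iv)} Every root $G$ born during $[t/2,t]$ satisfies $\mu(D(G))\le10\,t^{-1}\log t$.
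\end{proposition}

\begin{proof}
Choose a deterministic net of at most $Ct^{2(d-1)}$ points that meets every cap of radius $t^{-2}$. A plate with a cap of radius less than $t^{-2}$ is thrown before time $t$ with probability at most $C/t$. By the Borel--Cantelli lemma, we may assume that there is no such plate, and that the conclusions of Lemma \ref{depth} hold for all pairs of points of the net.

(i) Pick points $x,y$ of the net beyond the first and the last plate of the given path. The vertices of the path are then consecutive intervals for the pair $(x,y)$. Call such an interval \emph{special} if it is an end of the path, or has degree at least three, or contains a dyadic point. There are at most $k+C\log t$ special intervals. By Lemma \ref{depth}(i), each of them is contained in $I(X)$ for at most $C\log t$ plates $X$.

Let $X$ be a plate of the path such that $I(X)$ contains no special interval. Then $I(X)$ is made of interior vertices of the path that have degree two, and it contains no dyadic point. Even at time $t$, every plate lying between the two plates that bound $I(X)$ separates them. The face into which $X$ fell was therefore good, with relative width $\delta(X)$, and $X$ separates its walls. By Lemma \ref{chart}, $X$ can be irregular only if its mark exceeds $1-C_0\delta(X)$. We conclude with Lemma \ref{depth}(ii).

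(ii) The number of plates thrown before time $t$ that have a cap of radius at most $\eps$ is Poisson with mean at most $Ct\eps^{a+1}$. Consider the gaps formed by consecutive plates of a path. Their widths add up to at most $\pi$. Each interior vertex of degree at least three provides a hole in the corresponding gap, and these holes are distinct. By (\ref{holeradius}), $k$ is at most $\pi/\eps$ plus the above Poisson variable. Similarly, the leaves correspond to disjoint caps, of which at most $C\eps^{1-d}$ have radius larger than $\eps$. It remains to take $\eps=t^{-1/b}$ and $\eps=t^{-1/(a+d)}$, respectively, and to use the Borel--Cantelli lemma.

(iii) The regions of the roots containing a given point decrease in the order of birth. Let $G$ and $G'$ be two consecutive ones. If the walls of $G$ lie on different sides of the region of $G'$, then the caps of $G'$ belong to $D(G)$, and we call this step parallel. Otherwise, the outer cap of $G'$ is a hole of $G$, and (\ref{holeradius}) gives $R(G')\le R(G)/2$. The second case occurs at most $C\log t$ times.

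Given a run of parallel steps, choose $x$ in the net inside the inner cap of the first gap, and $y$ in the net outside its outer cap. The gaps of the run give strictly nested intervals in the genealogy associated with $(x,y)$. The run thus has length at most $C\log t$.

(iv) At the birth of $G$, no plate of $D(G)$ other than the walls has been thrown. Indeed, such a plate would lie in the region of $G$, which is a face, and so it would have been kept. By the Mecke formula, the expected number of gaps formed by two plates thrown before $t$, whose diamond has measure larger than $10t^{-1}\log t$ and contains no other plate thrown before $t/2$, is at most $4t^2\cdot t^{-5}$. This is summable over $t=2^j$.
\end{proof}

\section{Convergence of the dual trees}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{numbers}, we may assume (\ref{hyp}). The plates of $L(t)$ that meet a segment form a path of $\T(t)$. By Proposition \ref{irr}(i) and (ii), applied at the first power of two larger than $t$, at most $Ct^{1/b}\log t$ of them are irregular. Since $1/b<\beta$, we have
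\begin{equation}\label{decomp}
H(t;x,y)=\sum_{G\ \mathrm{root}}Z_G(t;x,y)+o(t^\beta),
\end{equation}
uniformly in $x,y$. Let us show that the roots born late contribute little to this sum.

Let $s$ be a large power of two. If the region of a root meets $[xy]$ but contains neither $x$ nor $y$, then $[xy]$ meets both walls, and one of them is the irregular plate that created the root. Together with Proposition \ref{irr}(iii), this shows that, for all $x,y$, at most $Cs^{1/b}\log s$ roots born before time $s$ contribute to (\ref{decomp}).

Put $\eps=(\beta-1/b)/3$, and enumerate the roots in the order of their births. By Proposition \ref{fam}(i) and the Borel--Cantelli lemma, the $j$th root satisfies $Y_G\le j^\eps$ for all large $j$. Thus, for large $s$, all roots born before time $s$ satisfy $Y_G\le Cs^\eps$. If $G$ is born during $[s/2,s]$, then $Z_G(t)=0$ for $t<s/2$, and Proposition \ref{irr}(iv) gives
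\begin{equation}\label{oneroot}
Z_G(t)\le Cs^\eps\Bigl(\frac{t\log s}{s}\Bigr)^\beta\qquad\text{for all }t>0 .
\end{equation}
We sum over all powers of two $s>S$. Almost surely, for every large power of two $S$,
\[
\sup_{t>0}\ \sup_{x,y}\ t^{-\beta}\sum_{G\text{ born after }S}Z_G(t;x,y)\le C\sum_{s>S}s^{-2\eps}(\log s)^{1+\beta}\le CS^{-\eps}.
\]
Only finitely many roots are born before time $S$, and Proposition \ref{fam}(ii) applies to each of them. Hence $t^{-\beta}H(t;\cdot,\cdot)$ converges uniformly, and we call the limit $\M$.

The function $H(t;\cdot,\cdot)$ is symmetric and satisfies the triangle inequality. The plates of $L(t)$ are disjoint compact sets, so $H(t;x,x')\le1$ when $x'$ is close enough to $x$. It follows that $\M$ is a continuous pseudo-distance, and $\T_\infty$ is compact and connected. If $x$ and $y$ belong to the closures of two faces, then $H(t;x,y)$ differs by at most $2$ from the distance between these faces in $\T(t)$. This defines a correspondence between the rescaled tree and $\T_\infty$ whose distortion tends to $0$, and the Gromov--Hausdorff convergence follows. The four-point condition passes to the limit, and a connected metric space satisfying this condition is an $\R$-tree (\cite{Eva}, Theorem 3.40).

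The diameter of $\T(t)$ is at least $Z_G(t)$ for every root $G$. By Proposition \ref{fam}(iii) and Lemma \ref{zeroone}, there is almost surely a root with $\xi_G>0$. Thus $\T_\infty$ is not a point. Finally, let $x\ne y$, and choose a plate with nondyadic radii that strictly separates them. With positive probability, the first two plates thrown are close to this one, separate $x$ from $y$ and bound an $\eta_0$-seed $G$. On this event $\M(x,y)\ge\xi_G$, and so $\Prob[\M(x,y)>0]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Set $\gamma=(d-1)/(a+d)$. We have $1/b\le\gamma<\beta$, so (\ref{hyp}) holds. A tree with $l$ leaves is the union of fewer than $2l$ paths whose interior vertices have degree two. By Proposition \ref{irr}(i) and (ii), the total numbers of irregular plates and of roots at time $s$ are at most $Cs^\gamma(\log s)^2$. We use (\ref{oneroot}) with $\eps=(\beta-\gamma)/3$ and sum over all roots as above. The number of plates of $L(t)$, divided by $t^\beta$, then converges to $\sum_G\xi_G<\infty$. We have just seen that this sum is positive. For $d=2$ and $a=1$, the assumption reads $3(\sqrt2-1)>1$.
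\end{proof}

\section{The volume of $L_\infty$}\label{s6}

We now prove Theorem \ref{volume}. The point is that a single family can fill a positive fraction of the region of its root.

Let $h(x)=\sum_{j\ge1}(\frac1j-\frac1{j+x})$, so that $h(d)$ is the $d$th harmonic number. The variables of Lemma \ref{mink} satisfy $2\E[B\log B]=h(d/2)-h(d)$ and $\E[\log B']=-h(d/2)$. The function $f(\alpha)=\psi(1+b\alpha,-\alpha)$ is equal to $1$ at $\alpha=0$, and
\[
f'(0)=\frac d2\,h(d)-b\,\bigl(h(d)-h(d/2)\bigr).
\]
We claim that $f'(0)<0$ when $d\ge3$ and $b\ge d^2-2d+2$. For $d=3$, we have $h(3)=11/6$ and $h(3/2)=8/3-2\log2$, so that
\[
f'(0)\le\frac{83}{12}-10\log2<6.92-6.93<0 .
\]
For $d\ge4$, the bound $h'(x)\ge1/(x+1)$ gives
\[
h(d)-h(d/2)\ge\log\frac{d+1}{d/2+1}\ge\log\frac53>\frac12 ,
\]
while $b/d\ge d-2+2/d>h(d)$ by induction on $d$. This proves the claim, and we can fix $\alpha\in\,]0,2/d[$ such that $f(\alpha)<1$.

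Let $G$ be an $\eta$-seed, and use the notation of Section \ref{family}. By (\ref{spoil}), (\ref{many}) and (\ref{seed}),
\[
\E\Bigl[\sum_{v\ \mathrm{spoiled}}\delta_v\Bigr]\le C\,\E\Bigl[\sum_v\bigl(\delta_v^2+\delta_v^{1+b\alpha}|D_v|^{-\alpha}\bigr)\Bigr]\le C\delta\,\bigl(\eta+\eta^{(b-d)\alpha}\bigr).
\]
Recall that $b>d$. In view of (\ref{regionvol}), we can choose $\eta$ so that, with probability at least $1/2$, the regions of the spoiled gaps cover at most half of the volume of the region of $G$.

Let $z$ be a point of the region of $G$ that is not covered. Either $z$ lies on a plate of the family, or it belongs to the regions of an infinite decreasing sequence of gaps whose walls are kept. In the second case the widths tend to $0$, so the inner and the outer walls converge to the same plate, which contains $z$. In both cases $z\in L_\infty$. Hence $L_\infty$ has positive volume with conditional probability at least $1/2$, and Lemma \ref{zeroone} completes the proof. \qed

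\section{The locally finite case}\label{s7}

In this section we prove Theorem \ref{freeze}. We have $d\ge3$ and $b<d$. Fix $r_*\in\,]0,\pi/2[$, and let $\mathcal K$ be the set of plates that meet the closed ball $\B_*$ with center $0$ and radius $\cos r_*$. Constants may depend on $r_*$. We say that two plates are \emph{$\eps$-close} if they have caps $K(u,s)$ and $K(v,r)$ with $\dist(u,v)+|s-r|\le\eps$.

\begin{lemma}\label{shield}
There is a constant $A\ge1$ such that the following holds for all small $\eps$. Let $X\in\mathcal K$ and $\Sigma=X\cap\Sp$, and consider finitely many disjoint caps that do not meet $\Sigma$. Suppose that none of their plates is $6A\eps$-close to $X$, and that at most $\eps^{-1/2}$ of those with radius at most $A\eps$ come within distance $2\eps$ of $\Sigma$. Then their $2\eps$-neighborhoods cover at most half of $\Sigma$, for the uniform measure on $\Sigma$.
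\end{lemma}

\begin{proof}
Let $K(v,r)$ be a cap of $X$, and write the points of $\Sigma$ as $z=(\cos r)v+(\sin r)\theta$, where $\theta$ is a unit vector of $v^\perp$. Let $K(u,s)$ be one of the caps, at distance less than $2\eps$ from $\Sigma$, and let $u'$ be the projection of $u$ on $v^\perp$. The function $\cos s-u\cdot z$ is nonnegative on $\Sigma$, and it is at most $2\eps(s+2\eps)$ at points within distance $2\eps$ of the cap. At such points, $(\sin r)(|u'|-u'\cdot\theta)\le2\eps(s+2\eps)$. The proportion of $\Sigma$ covered by the neighborhood of this cap is therefore at most
\[
C\Bigl(\frac{\eps(s+\eps)}{|u'|}\Bigr)^{(d-2)/2}.
\]

If $s\le r_*/2$, then $u$ is at distance at least $r_*/4$ from $\pm v$, so that $|u'|\ge c$. The caps with $s\le A\eps$ contribute at most $C\eps^{-1/2}(A\eps^2)^{(d-2)/2}$, which tends to $0$ with $\eps$. For $\sigma\ge A\eps$, the caps with $\sigma/2<s\le\sigma$ are disjoint and lie within distance $4\sigma$ of $\Sigma$, so there are at most $C\sigma^{2-d}$ of them. They contribute at most $C(\eps/\sigma)^{(d-2)/2}$. Summing over dyadic scales, we find that the caps with $A\eps<s\le r_*/2$ contribute at most $CA^{-1/2}$.

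There are at most $C$ caps with $s>r_*/2$. If one of them had $|u'|<A\eps$, then, after exchanging the two caps of $X$ if necessary, we would have $\dist(u,v)\le2A\eps$ and $|s-r|\le(2A+2)\eps$. This is excluded, so these caps also contribute at most $CA^{-1/2}$. It remains to take $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{freeze}]
For large $t$, define $\eps=\eps(t)$ by $t\eps^b=(\log t)^2$. Fix $X\in\mathcal K$. We claim that
\begin{equation}\label{lonely}
\Prob[X\text{ misses }L(t)\text{ and is not }6A\eps\text{-close to a wall of its face}]\le2t^{-2},
\end{equation}
for all $t$ larger than a constant. The number of plates thrown before $t$ that have a cap of radius at most $A\eps$ within distance $2\eps$ of $\Sigma$ is Poisson, with mean at most $C(\log t)^2$. It exceeds $\eps^{-1/2}$ with probability at most $t^{-2}$. Outside this event, on the event in (\ref{lonely}), Lemma \ref{shield} applies to the caps cut off by the walls of the face containing $X$. At least half of the points of $\Sigma$ are then at distance at least $2\eps$ from these caps.

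Take a cap with radius in $[\eps/2,\eps]$, centered within distance $\eps/4$ of such a point. Its plate misses $L(t)$, and it meets $X$ because $\Sigma$ is connected. So $\nu(t)\ge c\eps^b$, where $\nu(s)$ is the measure of the set of plates that meet $X$ and miss $L(s)$. The function $\nu$ is nonincreasing, and it is the rate at which plates meeting $X$ are kept. The probability that $X$ misses $L(t)$ while $\nu(t)\ge c\eps^b$ is thus at most $\exp(-ct\eps^b)\le t^{-2}$. This proves (\ref{lonely}).

Let $N(t)$ be the number of plates of $L(t)$ that belong to $\mathcal K$. At most $N(t)+1$ faces meet $\B_*$. Each of them has at most $C$ walls that cut off a cap of radius larger than $r_*/2$, since these caps are disjoint. Only such walls can be $6A\eps$-close to a plate of $\mathcal K$, and the plates that are $6A\eps$-close to a given one have measure at most $C\eps^d$. Integrating (\ref{lonely}) with respect to $\mu(dX)$, we get
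\[
\frac{d}{dt}\E[N(t)]=\int_{\mathcal K}\Prob[X\cap L(t)=\varnothing]\,\mu(dX)\le C\eps(t)^d\bigl(\E[N(t)]+1\bigr)+2t^{-2}.
\]
Since $d>b$, the function $\eps(t)^d$ is integrable at infinity. Gronwall's lemma shows that $\E[N(t)]$ is bounded.
\end{proof}

\section{Extensions and comments}\label{s8}

\subsection{The remaining values of $a$}

Our results leave out the range $d-2\le a\le1/\beta-2$. At its left end, the rates at which a seed receives holes and separating plates have the same order. This critical case contains the model of \cite{CLG}, whose exponent $(\sqrt{17}-3)/4$ is smaller than $\beta_2$, and also isotropic planes in dimension three. We do not know the growth exponent of the latter model, nor the smallest $a$ for which the conclusion of Theorem \ref{main} holds.

\subsection{The total number of plates}

The standard model does not satisfy the assumption of Theorem \ref{count}, since there $(d-1)/(a+d)=1/d>\beta$. Proposition \ref{irr} shows that $\T_n$ has $O(n^{1/d})$ leaves, in agreement with the asymptotics $N(L_n)\sim\sqrt{\pi n}$ proved in \cite{CLG} for $d=2$. Theorem \ref{volume} suggests that $N(L_n)$ is of smaller order than $n^{1/d}$ when $d\ge3$, because families use up part of the available room at every scale. We have not proved this. We have not determined either whether $\M(x,y)>0$ almost surely for two fixed points of the sphere.

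\subsection{Needles}

Theorem \ref{count} establishes the exponent of \cite{TV} for isotropic chords of a disk. It does not settle the original problem of unit needles in the plane. There, neighboring needles can slide along each other, and the set of available positions between them is no longer a diamond.

\end{document}
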